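\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calQ}{\mathcal{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of dispersion managed solitons]{Decay and smoothness of
dispersion managed solitons via the inverse function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hundertmark and Lee proved that every square integrable dispersion managed
soliton with zero average dispersion is a Schwartz function. We give a short
proof from the kernel of the free Schr\"odinger group, Galilei invariance,
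and the inverse function theorem. The same argument recovers the known
exponential decay in space and frequency.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pulses in an optical fiber whose dispersion $d(t)$ varies periodically along
the cable are modeled by
\[
  iu_t+d(t)u_{xx}+|u|^2u=0 .
\]
When $d$ alternates rapidly between two large values of opposite sign,
averaging over a period leads to the Gabitov--Turitsyn equation
\cite{GT,ZGJT}. Its standing waves are the dispersion managed solitons. If
$d$ has mean zero, their profiles solve
\begin{equation}\label{eq:DMS}
  \omega f=Q(f,f,f),\qquad
  Q(f_1,f_2,f_3)=\int_0^1T_t^{-1}\big[T_tf_1\,\ol{T_tf_2}\,T_tf_3\big]\,dt,
\end{equation}
where $T_t=e^{it\partial_x^2}$. There is no differential operator in
\eqref{eq:DMS} to invert, so the usual elliptic arguments for smoothness and
decay are unavailable.

Kunze \cite{Kunze} constructed ground states of \eqref{eq:DMS}, and
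Stanislavova \cite{Stanislavova} showed that they are smooth. The following
theorem, which covers all solutions, is due to Hundertmark and Lee
\cite[Theorem 1.1]{HL09}.

\begin{thm}\label{thm:main}
If $\omega>0$ and $f\in L^2(\R)$ solves \eqref{eq:DMS} weakly, then $f$
belongs to the Schwartz class: $f\in C^\infty(\R)$ and
\[
  \sup_x|x|^m|f^{(n)}(x)|<\infty\quad\text{for all }m,n\in\N_0 .
\]
\end{thm}

\begin{remarks}
(i) Write $\la g,f\ra=\int\ol gf$ and
\[
  \calQ(f_1,f_2,f_3,f_4)
  =\int_0^1\!\!\int_\R\ol{T_tf_1}\,T_tf_2\,\ol{T_tf_3}\,T_tf_4\,dx\,dt .
\]
The integral in \eqref{eq:DMS} is understood through
$\la g,Q(f_1,f_2,f_3)\ra=\calQ(g,f_1,f_2,f_3)$. Thus the hypothesis is that
$\omega\la g,f\ra=\calQ(g,f,f,f)$ for every $g\in L^2(\R)$.\\[0.2em]
(ii) The proof in \cite{HL09} combines the Strichartz inequality, bilinear
refinements in space and in frequency, and a quasi-locality property of
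$\calQ$. These give non-linear inequalities for the tails of $f$ and
$\widehat f$, which are then iterated. Erdo\u{g}an, Hundertmark, and Lee
\cite{EHL} gave an independent proof, which also yields the exponential decay
predicted by Lushnikov \cite{Lushnikov}. It rests on exponentially weighted
multi-linear estimates with a gain for separated supports, and on a
continuity argument in the weight. These methods have since been extended to
general dispersion profiles \cite{GH} and to the torus \cite{HHMV}.
\end{remarks}

Our proof uses no Strichartz inequality, no estimate for separated supports,
no weights, and no bootstrap. Consider the shifts and boosts
\[
  U_{a,b}f(x)=e^{ibx}f(x+a),\qquad (a,b)\in\R^2 .
\]
These operators are unitary, and $(a,b)\mapsto U_{a,b}f\in L^2(\R)$ is
continuous for every $f\in L^2(\R)$. For solutions, continuity improves
automatically.

\begin{prop}[Regularity of the orbit]\label{prop:orbit}
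Under the assumptions of Theorem \ref{thm:main}, the map
$\R^2\ni(a,b)\mapsto U_{a,b}f\in L^2(\R)$ is real analytic, and in particular
$C^\infty$, near the origin.
\end{prop}

The partial derivatives of this map at the origin are $(ix)^mf^{(n)}$, so
smoothness and decay come out together. Theorem \ref{thm:main} needs only the
$C^\infty$ statement. Analyticity gives in addition the main result of
\cite{EHL}.

\begin{cor}[Exponential decay]\label{cor:exp}
Under the assumptions of Theorem \ref{thm:main}, there are $C,\mu>0$ with
$|f(x)|+|\widehat f(x)|\le Ce^{-\mu|x|}$ for all $x\in\R$.
\end{cor}

The idea behind Proposition \ref{prop:orbit} is that the non-linearity has a
compact derivative. Therefore a solution near $f$ is an analytic function of
finitely many of its Hermite coefficients. Each $U_{a,b}f$ is a solution, and
its Hermite coefficients are analytic in $(a,b)$ however rough $f$ may be.

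The tools are classical. The reduction to finitely many coefficients is that
of Lyapunov and Schmidt. Obtaining regularity from symmetries and the implicit
function theorem is known as the parameter trick, see Angenent
\cite{Angenent}. For zeros of equivariant Fredholm maps this principle goes
back at least to Dancer \cite{Dancer}. Our compactness lemma is a $TT^*$
argument in the manner of Ginibre and Velo \cite{GV}; much finer Schatten
class bounds for operators of this kind are in \cite{FLLS,FS}. The Galilei
invariance of $\calQ$ is familiar from the existence theory, where it causes
a loss of compactness \cite{HL12}. The contribution of this note is to
observe that these tools suffice for Theorem \ref{thm:main}. No result of the
papers just cited is assumed.

Section \ref{sec:multilinear} contains the compactness lemma and the two
properties of $Q$ that we need. Section \ref{sec:proof} contains the proofs
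of the three statements above.

\section{Compactness and invariance}\label{sec:multilinear}

Let $\Sigma=[0,1]\times\R$. We write $\|\cdot\|$ for the norms of $L^2(\R)$
and $L^2(\Sigma)$ and for operator norms, and $F(t)=F(t,\cdot)$ for functions
on $\Sigma$. Recall that $T_t$ is a unitary group and that, for $t\ne0$ and
$g\in L^1(\R)\cap L^2(\R)$,
\[
  T_tg=G_t*g,\qquad G_t(x)=(4\pi it)^{-1/2}e^{ix^2/(4t)} .
\]

\begin{lemma}[Compactness]\label{lem:compact}
For every $f\in L^2(\R)$, the formula
\[
  (B_fg)(t,x)=T_tf(x)\,T_tg(x)
\]
defines a compact operator $B_f:L^2(\R)\to L^2(\Sigma)$, and
$\|B_f\|^2\le2\|f\|^2$.
\end{lemma}

\begin{proof}
Put $u(t,x)=T_tf(x)$, so that $\|u(t)\|=\|f\|$ for all $t$. Let $K$ be the
integral operator on $L^2(\Sigma)$ with kernel
\[
  k(t,x;s,y)=u(t,x)\,G_{t-s}(x-y)\,\ol{u(s,y)},\qquad
  |k|=\frac{|u(t,x)|\,|u(s,y)|}{\sqrt{4\pi|t-s|}} .
\]
For $\delta>0$ and $F,H\in L^2(\Sigma)$, the Cauchy--Schwarz inequality in
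$x$ and $y$, followed by Young's inequality in the time variables, gives
\begin{align*}
  \int_{|t-s|\le\delta}|F(t,x)\,k\,H(s,y)|\,dx\,dy\,dt\,ds
  &\le\|f\|^2\iint_{|t-s|\le\delta}
     \frac{\|F(t)\|\,\|H(s)\|}{\sqrt{4\pi|t-s|}}\,dt\,ds\\
  &\le2\sqrt\delta\,\|f\|^2\|F\|\,\|H\| .
\end{align*}
Taking $\delta=1$ shows $\|K\|\le2\|f\|^2$. On the region $|t-s|>\delta$, the
integral of $|k|^2$ is at most $\|f\|^4/(4\pi\delta)$. Letting $\delta\to0$,
we see that $K$ is a norm limit of Hilbert--Schmidt operators, hence compact.

It remains to relate $K$ to $B_f$. If $F\in L^2(\Sigma)$ is bounded, then
$v(t)=\ol{u(t)}F(t)$ lies in $L^1(\R)\cap L^2(\R)$ for almost every $t$, with
$\|v(t)\|\le\|F\|_\infty\|f\|$. So $AF=\int_0^1T_{-t}v(t)\,dt$ is in
$L^2(\R)$, and
\[
  \|AF\|^2=\int_0^1\!\!\int_0^1\la v(t),T_{t-s}v(s)\ra\,ds\,dt=\la F,KF\ra .
\]
Thus $A$ extends to a bounded operator on $L^2(\Sigma)$ with $A^*A=K$.
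Consequently $A$ and $A^*$ are compact, with norm $\|K\|^{1/2}$. Finally,
$\la AF,g\ra=\int_\Sigma\ol F\,B_fg$ for all bounded $F\in L^2(\Sigma)$ and
all $g\in L^2(\R)$, so $B_f=A^*$.
\end{proof}

From now on we abbreviate $N(f)=Q(f,f,f)$. Because of the complex conjugate
in $Q$, derivatives and analyticity refer to $L^2(\R)$ as a \emph{real}
Banach space.

\begin{cor}\label{cor:N}
The map $N:L^2(\R)\to L^2(\R)$ is a continuous cubic polynomial, hence real
analytic, and
\begin{equation}\label{eq:derivative}
  |\la g,N'(f)h\ra|\le3\,\|B_fg\|\,\|B_fh\|
  \quad\text{for all }f,g,h\in L^2(\R).
\end{equation}
\end{cor}

\begin{proof}
Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, the Cauchy--Schwarz inequality and Lemma
\ref{lem:compact} give
\[
  |\calQ(f_1,f_2,f_3,f_4)|\le\|B_{f_i}f_j\|\,\|B_{f_k}f_l\|
  \le2\,\|f_1\|\,\|f_2\|\,\|f_3\|\,\|f_4\| .
\]
So $Q$ is a bounded real trilinear map into $L^2(\R)$, and
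\[
  N'(f)h=Q(h,f,f)+Q(f,h,f)+Q(f,f,h).
\]
In each of the three terms of $\la g,N'(f)h\ra$, pair $g$ with one copy of
$f$ and $h$ with the other. This gives \eqref{eq:derivative}.
\end{proof}

\begin{lemma}[Galilei invariance]\label{lem:Galilei}
$N(U_{a,b}f)=U_{a,b}N(f)$ for all $f\in L^2(\R)$ and $a,b\in\R$.
\end{lemma}

\begin{proof}
Write $U=U_{a,b}$. Taking Fourier transforms, one checks that
\[
  T_tUf(x)=e^{ibx-ib^2t}\,(T_tf)(x+a-2bt).
\]
In $\calQ(Ug,Uf,Uf,Uf)$ the four phases cancel, and the shift disappears on
integrating in $x$. Hence $\la Ug,N(Uf)\ra=\la g,N(f)\ra$ for all $g$. This is
the claim, since $U$ is unitary.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We use the inverse function theorem in its textbook form
\cite[Chapters 3 and 4]{BT}: \emph{if $X$ is a real Banach space,
$\Phi:X\to X$ is real analytic, and $\Phi'(f)$ has a bounded inverse, then
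$\Phi$ maps an open neighborhood of $f$ bijectively onto an open set, and the
inverse map is real analytic.} A reader interested only in Theorem
\ref{thm:main} may replace ``real analytic'' by ``$C^\infty$'' throughout.

We also record that, by a change of variables,
\begin{equation}\label{eq:coefficient}
  \la\varphi,U_{a,b}f\ra=\int_\R e^{ib(x-a)}\,\ol{\varphi(x-a)}\,f(x)\,dx .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
Let $e_0,e_1,\dots$ be the Hermite functions. They form an orthonormal basis
of $L^2(\R)$, and each is a real polynomial times $e^{-x^2/2}$. Let $P_J$ be
the orthogonal projection onto the complex span of $e_0,\dots,e_J$. Since
$B_f$ is compact, $\|B_f(1-P_J)\|\to0$ as $J\to\infty$. By
\eqref{eq:derivative} we can therefore fix $P=P_J$ such that
\[
  \|(1-P)N'(f)\|\le3\,\|B_f(1-P)\|\,\|B_f\|<\omega .
\]
Define
\[
  \Phi(v)=\omega v-(1-P)N(v),\qquad v\in L^2(\R).
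\]
Then $\Phi'(f)=\omega-(1-P)N'(f)$ is invertible by the Neumann series. So the
restriction of $\Phi$ to some open neighborhood $V$ of $f$ has a real
analytic inverse $\Psi$.

Every solution $v$ of $\omega v=N(v)$ satisfies $\Phi(v)=\omega Pv$. By Lemma
\ref{lem:Galilei}, $U_{a,b}f$ is a solution, and by continuity it lies in $V$
for $(a,b)$ near the origin. For such $(a,b)$,
\begin{equation}\label{eq:key}
  U_{a,b}f=\Psi\Big(\omega\sum_{j=0}^J\la e_j,U_{a,b}f\ra\,e_j\Big).
\end{equation}
For $\varphi=e_j$, the integrand in \eqref{eq:coefficient} is
$e^{ib(x-a)}e_j(x-a)f(x)$. It is entire in $(a,b)\in\C^2$ and bounded by a
constant times $e^{-x^2/4}|f(x)|$, locally uniformly in $(a,b)$. So the
finitely many coefficients in \eqref{eq:key} are real analytic in $(a,b)$,
and hence so is $U_{a,b}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:orbit}, the derivatives
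\[
  f_{m,n}=\partial_a^n\partial_b^m\,U_{a,b}f\,\big|_{a=b=0}
\]
exist in $L^2(\R)$ for all $m,n\in\N_0$. Differentiating
\eqref{eq:coefficient} with $\varphi\in C_c^\infty(\R)$ gives
\[
  \la\varphi,f_{m,n}\ra
  =\int_\R(-\partial_x)^n\big[(ix)^m\ol{\varphi(x)}\big]\,f(x)\,dx ,
\]
that is, $f_{m,n}=(ix)^mf^{(n)}$ as distributions. So
$x^mf^{(n)}\in L^2(\R)$ for all $m,n\in\N_0$. By the product rule, each
$x^mf^{(n)}$ then lies in $H^1(\R)$, and is therefore continuous and bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
The Taylor series of $U_{a,b}f$ converges absolutely near the origin, so for
some $\mu>0$
\[
  \sum_{m,n\ge0}\frac{(2\mu)^{m+n}}{m!\,n!}\,\|x^mf^{(n)}\|<\infty .
\]
The terms with $n=0$ show that $e^{2\mu|\cdot|}f\in L^2(\R)$. By Plancherel's
theorem, those with $m=0$ show that $e^{2\mu|\cdot|}\widehat f\in L^2(\R)$. We
pass to pointwise bounds as in \cite{EHL}. If $h$ is either of the Schwartz
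functions $f$ and $\widehat f$, then
\[
  e^{2\mu|x|}|h(x)|^2
  \le2\int_{|y|\ge|x|}e^{2\mu|y|}|h(y)h'(y)|\,dy
  \le2\,\|e^{2\mu|\cdot|}h\|\,\|h'\| . \qedhere
\]
\end{proof}

\end{document}
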